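\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[Hamiltonian stationary equations and finite differences]
{Smoothness of Hamiltonian stationary Lagrangian submanifolds by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Chen and Warren that
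Hamiltonian stationary Lagrangian submanifolds of class $C^1$ in a symplectic
manifold are smooth. One energy inequality, applied to a finite difference of
high order, takes a $C^2$ weak solution of a fourth order elliptic equation in
double divergence form directly to $C^\infty$. The argument needs no Schauder or
Calder\'on--Zygmund theory and no induction on the number of derivatives.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of a theorem of Bhattacharya--Chen--Warren
\cite{BCW}: in a symplectic manifold, a Lagrangian submanifold of class $C^1$
whose volume is stationary under Hamiltonian deformations is of class $C^\infty$.

As in \cite{BCW}, the analysis concerns the double divergence equation
\begin{equation}\label{eq}
\partial_l\partial_jF^{jl}(x,Du,D^2u)=\partial_ia^i(x,Du,D^2u)-b(x,Du,D^2u)
\end{equation}
on an open set $\Omega\subset\R^n$. Here $F$, $a$, $b$ are smooth functions of
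$z=(x,y,q)$ in a convex open set $U\subset\R^n\times\R^n\times S^{n\times n}$,
and $F$ takes values in the space $S^{n\times n}$ of symmetric matrices. We
assume the Legendre condition: for some $\Lambda>0$,
\begin{equation}\label{leg}
D_qF(z)\sigma\cdot\sigma\ge\Lambda|\sigma|^2
\qquad\text{for all }z\in U,\ \sigma\in S^{n\times n}.
\end{equation}
By a weak solution we mean a function $u\in W^{2,\infty}_{\rm loc}(\Omega)$ such that
\[
Z(x):=(x,Du(x),D^2u(x))
\]
lies in $U$ wherever it is defined and \eqref{eq} holds in the sense of
distributions.

Hamiltonian stationary submanifolds were introduced by Oh \cite{Oh}. In
$\mathbb C^n$, Chen--Warren \cite{CW} showed that those of class $C^1$ are
analytic, by splitting the equation into two second order equations through the
Lagrangian phase. The proof in \cite{BCW} for a general ambient manifold works
with \eqref{eq} and builds on \cite{BW}. It compares difference quotients with
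solutions of constant coefficient boundary value problems, derives Morrey and
Campanato decay, and passes through $W^{3,2}$, $C^{2,\alpha}$, $C^{3,\alpha}$
and so on. This scheme was developed further in \cite{B,BS}. Recently
Bhattacharya--Orriols--Skorobogatova \cite{BOS} extended the phase method to
almost K\"ahler manifolds. Using De Giorgi--Nash--Moser theory and Savin's small
perturbation theorem, they obtain sharp partial regularity for Lipschitz graphs
with phase in $W^{1,2}$. Ding \cite{Ding} proved an Allard type theorem in the
Ricci-flat K\"ahler case.

Our route is as follows. A $C^1$ Lagrangian submanifold has a local potential
$u\in C^2$, so $Z$ is continuous. Fix a large integer $k$, write $\delta_h^j$
for the $j$-th difference with step $h$, and let $N_j(h)$ be a localized
$L^{2k}$ norm of $|\delta_h^jZ|^{1/j}$. Put $\phi=h+N_1+\dots+N_{k-1}$. We prove
two inequalities:
\[
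N_k(h)\le C\phi(h),\qquad\qquad
\phi(h)\le\tfrac12\phi(2h)+o(1)\bigl(\phi(h)+N_k(h)\bigr).
\]
The first is the energy inequality for $\delta_h^ku$. The second holds for every
continuous function, and comes from the identity
$\delta_{2h}=2\delta_h+\delta_h^2$. Together they show that $\delta_h^kZ$ is
$O(h^{k/2})$ in $L^2_{\rm loc}$. Since $k$ is arbitrary, $Z$ is smooth.

This gives case (i) of the following theorem. Case (ii) is
\cite[Theorem 1.1]{BCW}, with the upper bounds on the coefficients that its
proof uses written out (see Remark \ref{rem}).

\begin{theorem}\label{thmA}
Let $u$ be a weak solution of \eqref{eq} in $\Omega$, and assume \eqref{leg}.
Then $u\in C^\infty(\Omega)$ in each of the following cases.
\begin{enumerate}
\item[(i)] $u\in C^2(\Omega)$.
\item[(ii)] $DF$, $a$, $b$ are bounded on $U$, and
\begin{equation}\label{close}
|D_qF(Z(x))-A_0|\le\varepsilon_0\quad\text{for a.e. }x\in\Omega,
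\end{equation}
where $A_0=D_qF(z_0)$ for some $z_0\in U$, and $\varepsilon_0>0$ depends only on
$n$ and the ellipticity constants $\Lambda$, $|A_0|$.
\end{enumerate}
\end{theorem}

Case (i) and Darboux's theorem already yield the main result, which is
\cite[Theorems 1.2 and 4.1]{BCW}. Neither $M$ nor $L$ has to be compact.

\begin{theorem}\label{thmB}
Let $(M,\omega)$ be a symplectic manifold, with a Riemannian metric $g$ and an
almost complex structure $J$ such that $\omega(X,Y)=g(JX,Y)$. Every Hamiltonian
stationary Lagrangian submanifold $L\subset M$ of class $C^1$ is smooth.
\end{theorem}

Beyond calculus, the analytic tools in the proof of Theorem \ref{thmB} are the
inequalities of H\"older and Minkowski and Plancherel's theorem. We solve no
auxiliary boundary value problem, use no estimate for constant coefficient
equations, and do not pass through H\"older spaces. Since case (i) has no
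smallness hypothesis, we also do without the rescaling and the quantitative
Darboux charts of \cite{JLS} used in \cite{BCW}.

The individual ingredients have classical sources. The identity behind the second
inequality is the one that proves Marchaud's inequality in approximation theory
\cite{Ma}, \cite[Chapter 2]{DL}. Measuring $j$-th derivatives in $L^{2k/j}$ comes
from the Gagliardo--Nirenberg inequalities \cite{Ni} and Moser's estimate for
compositions \cite{Mo}, although we invoke neither. Second differences are a
familiar tool in nonlinear regularity theory; see \cite[Section 4.5]{DF}. The
energy inequality is Caccioppoli's, as in \cite[Proposition 2.1]{BCW}, and the
reduction to gradient graphs in a Riemannian ball is that of \cite{BCW}. What we
add is the observation that the two inequalities above close up under continuity
alone. Case (ii), which Theorem \ref{thmB} does not need, is reduced to case (i)
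by Campanato's comparison argument, as in \cite[Proposition 2.2]{BCW}. We claim
no novelty for that reduction.

Section \ref{sec2} proves Theorem \ref{thmA}. Section \ref{sec3} applies it to
volume stationary gradient graphs, and Section \ref{sec4} deduces Theorem
\ref{thmB}.

\medskip

\textbf{Notations.} $B_r(y)$ is the ball in $\R^n$ of radius $r$ about $y$, and
$B_r=B_r(0)$. A dot is the Euclidean inner product of vectors or matrices, linear
maps carry the operator norm, and $\|\cdot\|_p$ is the $L^p$ norm. For a
coordinate unit vector $e$ we set
\[
T_hf(x)=f(x+he),\qquad \delta_h=T_h-1 .
\]
Results of \cite{BCW} are numbered as in its arXiv version.

\section{Regularity for the fourth order equation}\label{sec2}

\subsection{Preliminaries}

With $\cF=(b,a,F)$ and $\cD\eta=(\eta,D\eta,D^2\eta)$, equation \eqref{eq} reads
\begin{equation}\label{weak}
\int\cF(Z)\cdot\cD\eta\,dx=0\qquad\text{for all }\eta\in C_c^\infty(\Omega).
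\end{equation}
Throughout this section $B$ is a ball with $\overline B\subset\Omega$. Differences
of $u$ will satisfy linear equations of the form
\begin{equation}\label{lin}
\int(\cA D^2f+\cG)\cdot\cD\eta\,dx=0\qquad\text{for all }\eta\in C_c^\infty(B),
\end{equation}
where $\cA(x):S^{n\times n}\to\R\times\R^n\times S^{n\times n}$ is linear, is
bounded and measurable in $x$, and satisfies
$\cA\sigma\cdot(0,0,\sigma)\ge\Lambda|\sigma|^2$.

\begin{lemma}\label{cacc}
Let $f\in W^{2,2}(B)$ satisfy \eqref{lin} with $\cG\in L^2(B)$. If $k\ge2$ is an
integer, $\zeta\in C_c^\infty(B)$ and $0\le\zeta\le1$, then
\[
\|\zeta^kD^2f\|_2\le
C\bigl(\|\zeta^k\cG\|_2+\|\zeta^{k-1}Df\|_2+\|\zeta^{k-2}f\|_2\bigr),
\]
where $C=C(n,k,\zeta,\Lambda,\|\cA\|_\infty)$.
\end{lemma}

\begin{proof}
Put $X=\zeta^k|D^2f|$ and $Y=\zeta^k|\cG|+\zeta^{k-1}|Df|+\zeta^{k-2}|f|$. By
approximation we may take $\eta=\zeta^{2k}f$ in \eqref{lin}. Since
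$|\cD\eta-(0,0,\zeta^{2k}D^2f)|\le C\zeta^kY$, we get
$\Lambda\int X^2\le C\int(XY+Y^2)$, and hence $\|X\|_2\le C\|Y\|_2$.
\end{proof}

The second lemma is a chain rule for $k$-th differences. Suppose that
$Z:\Omega\to U$ is continuous, fix $k\ge2$, and set
\[
d_{j,h}=|\delta_h^jZ|^{1/j}\quad(1\le j\le k),\qquad
\rho_h=d_{1,h}+\dots+d_{k-1,h}.
\]
By uniform continuity,
\begin{equation}\label{small}
d_{j,h}\to0\quad\text{as }h\to0,\text{ uniformly on a neighborhood of }\overline B.
\end{equation}

\begin{lemma}\label{chain}
For small $h>0$ we have, on $B$,
\[
\delta_h^k[\cF(Z)]=\cM_h\,\delta_h^kZ+R_h,\qquad
\cM_h=\int_0^1D\cF\bigl(T_{kh}Z-s\,\delta_h^kZ\bigr)\,ds,
\]
where $|\cM_h|\le C$ and $|R_h|\le C\rho_h^k$, with $C$ independent of $h$.
\end{lemma}

\begin{proof}
Fix $x\in B$ and let $\rho=\rho_h(x)$, which is at most $1$ for small $h$.
Consider Newton's interpolation polynomial
\[
P(t)=\sum_{j=0}^{k-1}\binom tj\,\delta_h^jZ(x),\qquad 0\le t\le k .
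\]
Since $T_{ih}=(1+\delta_h)^i$, we have $Z(x+ihe)=P(i)$ for $0\le i<k$, and
$Z(x+khe)=P(k)+\delta_h^kZ(x)$. By \eqref{small}, the curve $P$ and the segment
from $P(k)$ to $Z(x+khe)$ are uniformly close to $Z(x)$, so they lie in a fixed
compact subset of $U$. Thus $|\cM_h|\le C$. Moreover
$\cM_h\delta_h^kZ(x)=\cF(Z(x+khe))-\cF(P(k))$, so
\[
R_h(x)=\sum_{i=0}^k(-1)^{k-i}\binom ki\cF(P(i))
=\int_{[0,1]^k}(\cF\circ P)^{(k)}(t_1+\dots+t_k)\,dt .
\]
For $i\ge1$, only the terms with $j\ge i$ contribute to $P^{(i)}$, so
$|P^{(i)}|\le C\rho^i$. Now $(\cF\circ P)^{(k)}$ is a finite sum of terms
$D^m\cF(P)[P^{(i_1)},\dots,P^{(i_m)}]$ with $i_1+\dots+i_m=k$, and each of them
is bounded by $C\rho^k$.
\end{proof}

\subsection{The regularity statements}

Theorem \ref{thmA} is the combination of the next two results. Only the first is
used in Sections \ref{sec3} and \ref{sec4}.

\begin{theorem}\label{smooth}
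If \eqref{leg} holds, every weak solution $u\in C^2(\Omega)$ of \eqref{eq} is
smooth.
\end{theorem}

\begin{theorem}\label{cont}
Under the hypotheses of Theorem \ref{thmA}{\rm(ii)}, $u\in C^2(\Omega)$.
\end{theorem}

\subsection{Proof of Theorem \ref{smooth}}

Let $\chi\in C_c^\infty(B)$. We will show that $\chi Z$ is smooth. Choose
$\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $\zeta=1$ near the support of
$\chi$. Fix a coordinate direction $e$ and an integer $k\ge3$, and define
\[
N_j(h)=\|\zeta\,d_{j,h}\|_{2k}\quad(1\le j\le k),\qquad
\phi(h)=h+\sum_{j=1}^{k-1}N_j(h).
\]
In this subsection $h>0$ is small, $C$ may depend on everything fixed so far but
not on $h$, and $o(1)$ refers to $h\to0$. By \eqref{small} we may assume that
$d_{j,h}\le1$ near $\overline B$. In particular $\phi$ is bounded.

Translations by $O(h)$ are harmless. Indeed, for $0\le t\le kh$ we have
$\zeta\le T_t\zeta+Ch$, so that for $1\le j\le k$
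\begin{equation}\label{shift}
\|\zeta\,T_td_{j,h}\|_{2k}\le N_j(h)+Ch .
\end{equation}
By H\"older's inequality on $B$ it follows that
\begin{equation}\label{shift2}
\|\zeta^j\,T_t\delta_h^jZ\|_2=\|\zeta\,T_td_{j,h}\|_{2j}^j
\le C\bigl(N_j(h)+h\bigr)^j .
\end{equation}

The equation enters only through the following proposition.

\begin{proposition}\label{top}
$N_k(h)\le C\phi(h)$.
\end{proposition}

\begin{proof}
Let $f=\delta_h^ku$, so that $\delta_h^kZ=(0,Df,D^2f)$. For
$\eta\in C_c^\infty(B)$, testing \eqref{weak} with $\delta_{-h}^k\eta$ gives
$\int\delta_h^k[\cF(Z)]\cdot\cD\eta\,dx=0$. By Lemma \ref{chain}, $f$ solves
\eqref{lin} with
\[
\cA\sigma=\cM_h(0,0,\sigma),\qquad \cG=\cM_h(0,Df,0)+R_h ,
\]
and $\cA$ is elliptic by \eqref{leg}. Lemma \ref{cacc} therefore gives
\begin{equation}\label{energy}
N_k(h)^k=\|\zeta^k\delta_h^kZ\|_2\le
C\bigl(\|\zeta\rho_h\|_{2k}^k+\|\zeta^{k-1}Df\|_2+\|\zeta^{k-2}f\|_2\bigr).
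\end{equation}
Here $\|\zeta\rho_h\|_{2k}\le\phi(h)$. For the other two terms, write
\[
Df=\int_0^hT_t\,\delta_h^{k-1}D\partial_eu\,dt,\qquad
f=\int_0^h\!\!\int_0^hT_{s+t}\,\delta_h^{k-2}\partial_e^2u\,ds\,dt .
\]
Since $D\partial_eu$ and $\partial_e^2u$ consist of components of $Z$,
\eqref{shift2} yields
\[
\|\zeta^{k-1}Df\|_2\le Ch\,\phi(h)^{k-1},\qquad
\|\zeta^{k-2}f\|_2\le Ch^2\phi(h)^{k-2}.
\]
As $h\le\phi(h)$, the right side of \eqref{energy} is at most $C\phi(h)^k$.
\end{proof}

The next proposition uses nothing but the continuity of $Z$.

\begin{proposition}\label{double}
$\phi(h)\le\frac12\phi(2h)+o(1)\bigl(\phi(h)+N_k(h)\bigr)$.
\end{proposition}

\begin{proof}
Let $1\le j<k$. Write $(1+t)^j=2^j+Q_j(t)(t-1)$, where $Q_j$ is a polynomial of
degree $j-1$. Since $\delta_{2h}=(1+T_h)\delta_h$, we obtain Marchaud's identity
\[
2^j\delta_h^j=\delta_{2h}^j-Q_j(T_h)\,\delta_h^{j+1}.
\]
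Apply it to $Z$ and take $j$-th roots. As $t\mapsto t^{1/j}$ is subadditive,
\[
d_{j,h}\le\tfrac12d_{j,2h}+C\sum_{i=0}^{j-1}\bigl(T_{ih}d_{j+1,h}\bigr)^{1+1/j}
\quad\text{on }B .
\]
By \eqref{small}, the extra power $1/j$ supplies a factor $o(1)$. Multiplying by
$\zeta$, taking $L^{2k}$ norms and using \eqref{shift}, we get
\[
N_j(h)\le\tfrac12N_j(2h)+o(1)\bigl(N_{j+1}(h)+h\bigr).
\]
Now sum over $1\le j<k$ and add $h=\frac12(2h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
The two propositions give $\phi(h)\le\frac12\phi(2h)+o(1)\phi(h)$. Hence there is
a small $h_0>0$ such that $\phi(h)\le2^{-1/2}\phi(2h)$ for $0<h\le h_0$. That is,
$h^{-1/2}\phi(h)$ does not increase when $h$ is halved. It is bounded on
$[h_0,2h_0]$, and therefore on $(0,2h_0]$. Using Proposition \ref{top} for $j=k$,
we conclude that
\begin{equation}\label{rate}
N_j(h)\le Ch^{1/2}\qquad(1\le j\le k).
\end{equation}

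Let $V=\chi Z$, extended by zero to $\R^n$. The Leibniz rule for differences is
\[
\delta_h^kV=\sum_{j=0}^k\binom kj\bigl(T_{jh}\delta_h^{k-j}\chi\bigr)\,\delta_h^jZ .
\]
The factor in parentheses is $O(h^{k-j})$, and for small $h$ it is supported where
$\zeta=1$. So \eqref{shift2} and \eqref{rate} give $\|\delta_h^kV\|_2^2\le Ch^k$
for small $h$. Also $\|\delta_h^kV\|_2\le2^k\|V\|_2$ for all $h>0$. By
Plancherel's theorem and the substitution $t=h|\xi\cdot e|$,
\[
c_k\int_{\R^n}|\xi\cdot e|^{k-1}|\widehat V(\xi)|^2\,d\xi
=\int_0^\infty\|\delta_h^kV\|_2^2\,\frac{dh}{h^k}<\infty,
\]
where $c_k=\int_0^\infty|2\sin(t/2)|^{2k}\,t^{-k}\,dt>0$. This holds for every
$k\ge3$ and every coordinate direction $e$, and $V$ depends on neither. By the
Cauchy--Schwarz inequality, $|\xi|^m\widehat V$ is integrable for all $m\ge0$, so
$V$ is smooth. Since $B$ and $\chi$ were arbitrary, $u\in C^\infty(\Omega)$.
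\end{proof}

\subsection{Proof of Theorem \ref{cont}}

A reader interested only in Theorem \ref{thmB} may skip this subsection.

\smallskip
\emph{Step 1: the differentiated equation.} Let $f=\delta_hu/h$, which is bounded
in $W^{1,\infty}(B)$ uniformly for small $h$. Since $U$ is convex and $DF$ is
bounded,
\[
h^{-1}\delta_h[F(Z)]=A_hD^2f+O(1),\qquad A_h=\int_0^1D_qF(Z+s\,\delta_hZ)\,ds .
\]
Test \eqref{weak} with
$h^{-1}\delta_{-h}\eta=-h^{-1}\int_0^hT_{-t}\partial_e\eta\,dt$, using the first
expression in the term with $F$ and the second in the terms with $a$ and $b$.
After moving the translations off $\eta$ we obtain
\[
\int\bigl(A_hD^2f\cdot D^2\eta+\cG_h\cdot\cD\eta\bigr)dx=0
\qquad\text{for all }\eta\in C_c^\infty(B),
\]
with $\cG_h$ bounded uniformly in $h$. Lemma \ref{cacc} bounds $D^2f$ in
$L^2_{\rm loc}(B)$ uniformly in $h$. As $B$ and $e$ are arbitrary,
$u\in W^{3,2}_{\rm loc}(\Omega)$, and so $D^2f\to D^2\partial_eu$ in $L^2(B)$.
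Along a suitable sequence $h\to0$ we have $\delta_hZ\to0$ a.e., hence
$A_h\to A:=D_qF(Z)$ boundedly a.e., and $\cG_h$ has a weak-$*$ limit
$\cG\in L^\infty(B)$. From now on let $f=\partial_eu$. In the limit,
\begin{equation}\label{diffeq}
\int\bigl(AD^2f\cdot D^2\eta+\cG\cdot\cD\eta\bigr)dx=0
\qquad\text{for all }\eta\in W_0^{2,2}(B).
\end{equation}

\smallskip
\emph{Step 2: constant coefficients.} There is $K=K(n,\Lambda,|A_0|)\ge1$ with the
following property. If $w\in W^{2,2}(B_r(y))$ and $\int A_0D^2w\cdot D^2\eta=0$
for all $\eta\in C_c^\infty(B_r(y))$, then
\begin{equation}\label{decay}
\|D^2w\|_{L^2(B_{\theta r}(y))}\le K\theta^{n/2}\|D^2w\|_{L^2(B_r(y))}
\qquad(0<\theta\le\tfrac12).
\end{equation}
To see this, scale to $B_1$ and subtract an affine function, so that
$\|w\|_{W^{2,2}(B_1)}\le C\|D^2w\|_2$ by Poincar\'e's inequality. All derivatives
of the mollifications of $w$ solve the same equation in $B_{3/4}$. Lemma
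\ref{cacc}, applied to them on finitely many nested balls, gives
$\|w\|_{W^{n+3,2}(B_{1/2})}\le C\|D^2w\|_2$. By Sobolev's inequality,
$\sup_{B_{1/2}}|D^2w|\le C\|D^2w\|_2$, which implies \eqref{decay}.

\smallskip
\emph{Step 3: comparison.} Set $\theta=(4K)^{-2}$ and
$\varepsilon_0=\frac12\Lambda\theta^{n/2}$. For $B_r(y)\subset B$ let
$E(r)=\|D^2f\|_{L^2(B_r(y))}$. The Lax--Milgram theorem provides
$v\in W_0^{2,2}(B_r(y))$ such that $w=f-v$ satisfies the equation of Step 2. By
\eqref{diffeq}, \eqref{close} and Poincar\'e's inequality,
\begin{align*}
\Lambda\|D^2v\|_2^2\le\int A_0D^2f\cdot D^2v
&=\int\bigl((A_0-A)D^2f\cdot D^2v-\cG\cdot\cD v\bigr)\\
&\le\bigl(\varepsilon_0E(r)+Cr^{n/2}\bigr)\|D^2v\|_2,
\end{align*}
with $C$ independent of $y$ and $r$. Combining this with \eqref{decay},
\[
E(\theta r)\le K\theta^{n/2}E(r)+2K\|D^2v\|_2
\le\tfrac12\theta^{(n-1)/2}E(r)+Cr^{n/2}.
\]
Thus $\psi(r)=r^{(1-n)/2}E(r)$ satisfies $\psi(\theta r)\le\frac12\psi(r)+C$. It
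follows that $\psi$ stays bounded as $r\to0$, locally uniformly in $y\in B$.
Hence, locally in $B$,
\[
\int_{B_r(y)}|D^2f|\,dx\le Cr^{n-1/2}.
\]
Morrey's lemma \cite[Theorem 7.19]{GT} states that a $W^{1,1}$ function is of class
$C^{0,\alpha}$, $0<\alpha\le1$, if its gradient has $L^1$ norm at most
$Cr^{n-1+\alpha}$ on every ball of radius $r$ in its domain. So $Df=D\partial_eu$
is continuous for each $e$, and $u\in C^2(\Omega)$. \qed

\begin{remark}\label{rem}
The bounds on $DF$, $a$, $b$ also appear in \cite[Theorem 2.2]{BCW}. They hold
automatically, after shrinking $U$, if $Z$ stays in a compact subset of $U$.

The threshold is written $\varepsilon_0(\Lambda,n)$ in \cite{BCW}. It is derived
there, as here, from the constant in \eqref{decay}, and for $n\ge2$ that constant
requires an upper bound on $A_0$. Indeed, let $A_0\sigma=\Theta\sigma\Theta$ with
$\Theta=\operatorname{diag}(\tau^2,1,\dots,1)$ and $\tau\ge1$, so that $\Lambda=1$.
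Then $w=\operatorname{Re}P(x_2+ix_1/\tau)$ is a solution for every real polynomial
$P$. A constant $K$ independent of $\tau$ would give
$|P''(0)|\le C\|P''\|_{L^2(-1,1)}$ for all $P$, which is false. We therefore read
the ellipticity constant of \cite{BCW} as two-sided, and do not claim a threshold
independent of $|A_0|$. No threshold is involved in Theorem \ref{thmB}.
\end{remark}

\section{The Euler--Lagrange equation for gradient graphs}\label{sec3}

Let $g$ be a smooth Riemannian metric on a neighborhood of
$\overline{B_r}\times\overline{B_r}$ in $\R^n\times\R^n$. For
$u\in C^2(\overline{B_r})$ with $|Du|<r$, let $\Gamma(u)=\{(x,Du(x)):x\in B_r\}$.

\begin{definition}
Following \cite{BCW}, we call $\Gamma(u)$ \emph{volume stationary among gradient
graphs} if $\frac{d}{dt}\big|_{t=0}\Vol_g\Gamma(u+t\eta)=0$ for every
$\eta\in C_c^\infty(B_r)$.
\end{definition}

\begin{theorem}\label{graph}
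Suppose that $g$ is Euclidean at the origin, that $Du(0)=0$ and $D^2u(0)=0$, and
that $\Gamma(u)$ is volume stationary among gradient graphs. Then $u$ is smooth
near $0$.
\end{theorem}

\begin{proof}
We have $\Vol_g\Gamma(u)=\int_{B_r}\Phi(x,Du,D^2u)\,dx$, where
\[
\Phi(x,y,q)=\sqrt{\det\Bigl[g_{(x,y)}\bigl((e_i,qe_i),(e_j,qe_j)\bigr)\Bigr]_{i,j}}
\]
and $e_1,\dots,e_n$ is the standard basis of $\R^n$. The vectors $(e_i,qe_i)$ are
linearly independent, so $\Phi$ is smooth. Differentiating under the integral
sign, we see that $u$ satisfies \eqref{weak} with $F=D_q\Phi$, $a=D_y\Phi$ and
$b=0$. For symmetric $q$,
\[
\Phi(0,0,q)=\sqrt{\det(I+q^2)}=1+\tfrac12|q|^2+O(|q|^4),
\]
so $D_qF(0,0,0)$ is the identity of $S^{n\times n}$. Hence \eqref{leg} holds with
$\Lambda=\frac12$ on a ball $U$ about the origin. Since $Z$ is continuous and
$Z(0)=0$, Theorem \ref{smooth} applies on a neighborhood $\Omega$ of $0$.
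\end{proof}

\section{Hamiltonian stationary submanifolds of a symplectic manifold}\label{sec4}

Let $L$ be an embedded $C^1$ Lagrangian submanifold of $(M,\omega,g)$, without
boundary but not necessarily closed. Hamiltonian stationarity is needed only in
its local form: if $O\subset M$ is a small neighborhood of a point of $L$, and
$\varphi_t$ is the Hamiltonian flow of a function $H\in C_c^\infty(O)$, then
\begin{equation}\label{HS}
\frac{d}{dt}\Big|_{t=0}\Vol_g\varphi_t(L\cap O)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $p\in L$, and let $E_1,\dots,E_n$ be an orthonormal basis of $T_pL$. Since $L$
is Lagrangian and $\omega=g(J\cdot,\cdot)$, the basis
$E_1,\dots,E_n,JE_1,\dots,JE_n$ of $T_pM$ is both orthonormal and symplectic. By
Darboux's theorem and a linear symplectic change of variables, there are
coordinates $(x,y)$ centered at $p$ in which $\omega=\sum dx_i\wedge dy_i$, and
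such that $\partial_{x_i}=E_i$ and $\partial_{y_i}=JE_i$ at $p$. Then $g$ is
Euclidean at the origin and $T_pL=\R^n\times\{0\}$.

For small $r$, the part of $L$ in $O=B_r\times B_r$ is the graph of a map
$v\in C^1(\overline{B_r},\R^n)$ with $v(0)=0$, $Dv(0)=0$ and $|v|\le r/2$. The
Lagrangian condition says that $Dv$ is symmetric. So $v=Du$ for some
$u\in C^2(\overline{B_r})$.

Given $\eta\in C_c^\infty(B_r)$, let $H(x,y)=\eta(x)\kappa(y)$, where
$\kappa\in C_c^\infty(B_r)$ equals $1$ on $B_{3r/4}$. On $B_r\times B_{3r/4}$ the
Hamiltonian vector field of $H$ is $\pm(0,D\eta(x))$, the sign being a matter of
convention. Hence $\varphi_t(L\cap O)=\Gamma(u\pm t\eta)$ for small $|t|$. By
\eqref{HS}, $\Gamma(u)$ is volume stationary among gradient graphs. Theorem
\ref{graph} shows that $u$ is smooth near $0$, that is, $L$ is smooth near $p$.
\end{proof}

\end{document}
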